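\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\ems}{\varnothing}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\col}{{\rm col}}
\newcommand{\ch}{\chi_\ell}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Reed type theorem for the maximum local connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ka(G)$ and $\la(G)$ be the largest number of internally disjoint, respectively edge-disjoint, paths between two vertices of a graph $G$. It is known that $\chi(G)\leq \ka(G)+1\leq \la(G)+1$, and Stiebitz and Toft determined when $\chi(G)=\la(G)+1$. We prove that the chromatic number can be close to $\ka(G)$ only if the clique number is: for every $\eta>0$ there is a $\gamma>0$ such that, for large $k$, every graph with $\ka(G)\leq k$ and $\om(G)\leq (1-\eta)k$ has list chromatic number at most $(1-\gamma)k$. We also show that coloring bounds in terms of the maximum degree carry over to $\la$ with a small additive loss, and to $\ka$ with the loss of a logarithmic factor.
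\end{abstract}

\section{Introduction and main results}

All graphs in this paper are finite and simple. We write $\chi(G)$, $\ch(G)$, $\om(G)$, $\delta(G)$ and $\De(G)$ for the chromatic number, list chromatic number, clique number, minimum degree and maximum degree of $G$. The {\em coloring number} is $\col(G)=1+\max_{H\subseteq G}\delta(H)$. As in \cite{ST}, the {\em maximum local connectivity} $\ka(G)$ is the largest number of internally disjoint paths joining some two vertices of $G$. The {\em maximum local edge connectivity} $\la(G)$ is defined in the same way with edge-disjoint paths. Both are $0$ if $G$ has only one vertex. Mader \cite{Mader1} proved that $\delta(G)\leq\ka(G)$, and so
\begin{equation}\label{E:chain}
\chi(G)\leq \ch(G)\leq \col(G)\leq \ka(G)+1\leq \la(G)+1\leq \De(G)+1.
\end{equation}

Brooks \cite{Brooks} described the graphs with $\chi=\De+1$. Stiebitz and Toft \cite{ST} described those with $\chi=\la+1$, after Aboulker {\em et al.} \cite{ABHMT} had settled the case $\la=3$. For $\la=k\geq4$, these are the graphs having a block built from copies of $K_{k+1}$ by Haj\'os joins. The same equality has since been studied for digraphs \cite{AAC} and for list colorings \cite{BB}.

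For the maximum degree much more is known than the case of equality.

\begin{theorem}[Reed \cite{Reed}]\label{T:Reed}
There is an $\ep>0$ such that every graph $G$ satisfies $\chi(G)\leq\lceil(1-\ep)(\De(G)+1)+\ep\,\om(G)\rceil$.
\end{theorem}

Thus $\chi$ is close to $\De$ only if $\om$ is. How far to the left in (\ref{E:chain}) does this principle reach? It fails for the coloring number, since there are triangle-free graphs for which $\chi=\col$ is arbitrarily large \cite{KN}. Our main result is that it holds for the very next term.

\begin{theorem}\label{T:main}
For every $\eta>0$ there are $\gamma>0$ and $k_0$ such that the following holds for all integers $k\geq k_0$. If $G$ is a graph with $\ka(G)\leq k$ and $\om(G)\leq(1-\eta)k$, then $\ch(G)\leq(1-\gamma)k$.
\end{theorem}

In particular, a graph with $\chi=\ka+1$ contains a clique of order $(1-o(1))\ka$. An exact description like the one in \cite{ST} cannot be expected, because these graphs are hard to recognize (Proposition~\ref{P:NP}). Our $\gamma$ is polynomial in $\eta$; we do not obtain the linear dependence of Theorem~\ref{T:Reed}.

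The closest earlier result is due to Kelly and Postle \cite{KP2}. They replaced $\De$ in Theorem~\ref{T:Reed} by the maximum average degree, provided that $\om$ is not too close to it. By another theorem of Mader \cite{Mader2}, the average degree is less than $\la+1$, so their result gives the above principle for $\la$. For $\ka$ the corresponding bound on the average degree is false \cite{Mader2}, and vertices of large degree can be plentiful. For example, take a clique of order $2s$ for each vertex of an $s$-regular graph, and for each edge take a new vertex joined to the two cliques at its ends. The resulting graph has $\delta=\ka=3s-1$, but a fifth of its vertices have degree $4s$.

To prove Theorem~\ref{T:main} we show that a large part of a minimal counterexample has two levels, like this example. Vertices of one level have degree about $k$. Those of the other level have degree $O(k)$, and at most about $k$ neighbors in their own level. Such a part can be colored at random, with a different rate on each level.

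Two further theorems cover the range in which $\chi$ is far from the upper bounds in (\ref{E:chain}). They reduce the problem to graphs of small maximum degree.

\begin{theorem}\label{T:edge}
Let $G$ be a non-empty graph with $\la(G)\leq k$, where $k\geq1$.
\begin{itemize}
\item[{\rm (a)}] $G$ has an induced subgraph $H$ with $\De(H)\leq k$ and $\ch(H)\geq\ch(G)-2\sqrt k-1$.
\item[{\rm (b)}] If $\chi(G)\geq(k+7)/2$, then $G$ has an induced subgraph $H$ with $\De(H)\leq k$ and $\chi(H)\geq\chi(G)-2$.
\end{itemize}
\end{theorem}

By (a) and Molloy's theorem \cite{Molloy}, triangle-free graphs satisfy $\ch\leq(1+o(1))\la/\ln\la$. By (b) and the bound of Hurley, de Joannis de Verclos and Kang \cite{HJK}, graphs with large $\la$ satisfy
$$\chi\leq\lceil0.881(\la+1)+0.119\,\om\rceil+2.$$
Likewise, Reed's conjecture $\chi\leq\lceil(\De+1+\om)/2\rceil$ implies its own analogue for $\la$ up to an additive $2$. The Haj\'os join of two copies of $K_{k+1}$ shows that some loss in (b) is necessary.

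\begin{theorem}\label{T:vertex}
Let $k\geq1$ and $1\leq s\leq k+1$ be integers, and let $G$ be a graph with $\ka(G)\leq k$. If $\ch(H)\leq s$ for every induced subgraph $H$ of $G$ with $\De(H)\leq k$, then
$$\chi(G)\leq100(2s+1)\lceil\log_2(100k/s)\rceil.$$
\end{theorem}

With the bounds in \cite{Molloy}, this gives $\chi=O(\ka\log\log\ka/\log\ka)$ for triangle-free graphs and $\chi=O_r(\ka(\log\log\ka)^2/\log\ka)$ for $K_r$-free graphs. The bound announced in \cite{OpenAI} removes one factor $\log\log\ka$ from the latter.

\section{Separations and list colorings}

For a vertex $v$ and a vertex set $W$, let $N(v)$ be the neighborhood of $v$ and let $d_W(v)=|N(v)\cap W|$. Let $N(W)$ be the set of vertices outside $W$ with a neighbor in $W$. We write $e(W)$ for the number of edges inside $W$, and $e(W,W')$ for the number of edges between disjoint sets $W$ and $W'$. In this section and in the proof of Theorem~\ref{T:main}, the integer $k$ is large in terms of all constants.

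We need two known theorems. The first is the weak regularity lemma. The form below follows from the usual cut norm form by summing separately over the positive and the negative terms.

\begin{theorem}[Frieze and Kannan \cite{FK}]\label{T:FK}
For every $\zeta>0$ there is an $r$ such that the vertex set of every graph of order $n$ has a partition into at most $r$ classes with the following property. For every vertex set $W$ there is a function $g_W$, constant on each class, with $\sum_v|d_W(v)-g_W(v)|\leq\zeta n^2$.
\end{theorem}

\begin{theorem}[Erd\H os, Rubin and Taylor \cite{ERT}]\label{T:ERT}
If $V(G)$ is the union of $r$ independent sets of size at most two, then $\ch(G)\leq r$.
\end{theorem}

Suppose that any two vertices of a set $R$ have at most $t$ common neighbors in a set $W$. Then $\sum_{v\in W}\binom{d_R(v)}2\leq t\binom{|R|}2$, so for every real $d\geq2$,
\begin{equation}\label{E:count}
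|\{v\in W: d_R(v)\geq d\}|\leq 2t|R|^2/d^2.
\end{equation}
If $\ka(G)\leq k$, this applies with $W=V(G)$ and $t=k$.

A {\em separation} of $G$ is a partition $(X,Z,Y)$ of $V(G)$, with empty parts allowed, such that $|Z|\leq k$ and $e(X,Y)=0$. Its {\em sides} are $X$ and $Y$. It {\em separates $x$ from $x'$} if $d_Y(x)=d_X(x')=0$. We then call $X$ the side of $x$ and $Y$ the side of $x'$; note that $Z$ contains all common neighbors of $x$ and $x'$. If $\ka(G)\leq k-2$, then any two vertices $x\neq x'$ can be separated in this sense. Indeed, apply Menger's theorem in $G-xx'$ and add $x$ and $x'$ to the separating set.

For $b\geq1$, a set $A\subseteq V(G)$ is a {\em $b$-piece} if $|N(A)|\leq2k$ and every separation has a side with fewer than $bk$ vertices in $A$. Pieces are found by a halving argument familiar from the search for highly connected subgraphs, see for example \cite{GN}.

\begin{lemma}\label{L:piece}
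Every graph $G$ has a $b$-piece $A$ with $A=V(G)$ or $|A|\geq bk$.
\end{lemma}

\begin{proof}
If $|V(G)|<bk$, take $A=V(G)$. Otherwise let $A$ be a minimal set with $|A|\geq bk$ and $|N(A)|\leq2k$. Suppose that both sides of a separation $(X,Z,Y)$ have at least $bk$ vertices in $A$. By symmetry, $|X\cap N(A)|\leq k$. As $N(X\cap A)\subseteq Z\cup(X\cap N(A))$, the set $X\cap A$ contradicts the minimality of $A$.
\end{proof}

The next lemma is the main structural step. For almost every vertex $x$, it pays for the neighbors of $x$ in a prescribed set $R$ with vertices of a separating set that also lie in $R$.

\begin{lemma}\label{L:key}
Let $b,C\geq1$ and $0<\nu\leq1$ be constants, and let $\tau=\nu^3/(100C^2)$. Let $G$ be a graph with $\ka(G)\leq k-2$ and $\delta(G)\geq(1-\tau)k$, let $A$ be a $b$-piece of $G$, and let $R\subseteq A$ with $|R|\leq Ck$. Then for all but at most $\nu k$ vertices $x$ there is a separation $(X,Z,Y)$ such that
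\begin{equation}\label{E:key}
|X\cap A|<bk,\qquad d_Y(x)=0,\qquad d_R(x)\leq|Z\cap R|+\nu k.
\end{equation}
\end{lemma}

\begin{proof}
Let $R^+$ consist of $R$ and all vertices with at least $\tau^2k/(2b+4)$ neighbors in $R$. By (\ref{E:count}), $|R^+|=O(k)$. Apply Theorem~\ref{T:FK} to $G[R^+]$ with total error at most $\tau^2k^2/2$. The resulting partition splits $R$ into classes $R_1,\ldots,R_r$, some possibly empty, where $r$ is a constant. If $W\subseteq V(G)$ and $|W|\leq(b+2)k$, then $e(R,W\sm R^+)\leq\tau^2k^2/2$. Hence for each such $W$ there is a function $g_W$, constant on each $R_i$, with
$$\sum_{u\in R}|d_W(u)-g_W(u)|\leq\tau^2k^2.$$
Call $u\in R$ {\em irregular for $W$} if its term in this sum exceeds $\tau k$. At most $\tau k$ vertices are irregular for $W$.

The {\em type} of a vertex $x$ of $G$ is the vector $(\lfloor r\,d_{R_i}(x)/(\tau k)\rfloor)_{i=1}^r$. The number of types is bounded by a constant. An ordered pair $(u,u')$ of vertices of $R$ is {\em close} if $|N(u)\sm N(u')|\leq7\tau k$. A vertex is {\em mixed} if it lies in $N(u)\sm N(u')$ for at least $(\nu k/2)^2$ close pairs. By double counting, there are at most $28C^2\tau k/\nu^2<\nu k/2$ mixed vertices.

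Suppose that the conclusion fails for more than $\nu k$ vertices. Then it fails for two vertices $x,x'$ of the same type, neither of which is mixed. Let $(X,Z,Y)$ separate $x$ from $x'$. By symmetry we may assume that $|X\cap A|<bk$. Since the conclusion fails for $x$, we have $d_R(x)>|Z\cap R|+\nu k$. For each $i$,
\begin{align*}
|N(x)\cap X\cap R_i|&\geq d_{R_i}(x)-|Z\cap R_i|,\\
|Y\cap R_i|&\geq d_{R_i}(x')-|Z\cap R_i|\geq d_{R_i}(x)-|Z\cap R_i|-\tau k/r.
\end{align*}
Summing over $i$, we find at least $(\nu-\tau)k$ disjoint pairs $(u,u')$, each contained in a class, with $u\in N(x)\cap X$ and $u'\in Y$.

Let $W=X\cap(A\cup N(A))$. Then $|W|\leq(b+2)k$, and $d_W=d_X$ on $R$. Discard the pairs containing a vertex that is irregular for $W$ or for $Z$. At least $(\nu-3\tau)k\geq\nu k/2$ pairs remain. For each of them $d_X(u')=0$, and we obtain in turn
$$d_X(u)\leq2\tau k,\qquad d_Z(u)\geq(1-3\tau)k,\qquad d_Z(u')\geq(1-5\tau)k,$$
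where the second inequality uses the bound on $\delta(G)$.

Now let $u$ be the first vertex of any remaining pair, and let $u'$ be the second vertex of any remaining pair. The set $N(u)\sm N(u')$ lies in $(N(u)\cap X)\cup(Z\sm N(u'))$, so $(u,u')$ is close. This set contains $x$, because $u\in N(x)$ and $u'\in Y$. Hence $x$ is mixed, a contradiction.
\end{proof}

We turn to coloring. For $0<\theta<1$, a {\em $\theta$-clique} of $G$ is a non-empty set $K$ with $|K|\leq(1+\theta)k$ and $\delta(G[K])\geq(1-\theta)k$. For $D\geq1$ put
$$\beta(\theta)=\frac{\theta^2}{1000},\qquad \ep(\theta,D)=\frac{\beta(\theta)}{10}\left(\frac{\beta(\theta)}{20D}\right)^6.$$
The proof of the next lemma uses the naive coloring procedure of Molloy and Reed \cite{MR}. As in \cite{KP1}, a vertex gains both from repeated colors on its neighbors and from colors outside its own list.

\begin{lemma}\label{L:color}
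Let $0<\theta<1$ and $D\geq1$ be constants, and let $\beta=\beta(\theta)$ and $\ep=\ep(\theta,D)$. Let $H$ be a graph with $\De(H)\leq Dk$ whose vertex set is partitioned into $V_1$ and $V_2$. Put $M(v)=N(v)\cap V_1$ for $v\in V_1$, and $M(v)=N(v)$ for $v\in V_2$. Let $L$ assign lists of size at most $k$, and suppose that
\begin{itemize}
\item[{\rm (a)}] $|M(v)|\leq|L(v)|+\ep k$ for every vertex $v$;
\item[{\rm (b)}] $e(K)+\sum_{u\in K}(k-|L(u)|)\leq(\frac12+\beta)k|K|$ for every set $K$ of at most $2k$ vertices;
\item[{\rm (c)}] $H$ has no $\theta$-clique.
\end{itemize}
Then $H$ is $L$-colorable.
\end{lemma}

\begin{proof}
By (b), every list has size at least $(\frac12-\beta)k\geq k/3$. By (a), $|M(v)|\leq2k$. We first show that every vertex $v$ has one of the following properties:
\begin{itemize}
\item[(i)] $|M(v)|\leq|L(v)|-\beta k$;
\item[(ii)] there are at least $\beta k^2$ pairs $(u,\alpha)$ with $u\in M(v)$ and $\alpha\in L(u)\sm L(v)$;
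\item[(iii)] there are at least $\beta k^3$ pairs $(\{u,u'\},\alpha)$, where $u,u'$ are distinct non-adjacent vertices of $M(v)$ and $\alpha\in L(u)\cap L(u')$.
\end{itemize}
Suppose that $v$ has none of them. For $\alpha\in L(v)$ let $K_\alpha=\{u\in M(v):\alpha\in L(u)\}$, let $n_\alpha k^2$ be the number of non-adjacent pairs in $K_\alpha$, and let $w_\alpha=\sum_{u\in K_\alpha}1/|L(u)|$. Then
$$\sum_\alpha w_\alpha\geq|M(v)|-3\beta k\geq|L(v)|-4\beta k\qquad\mbox{and}\qquad\sum_\alpha n_\alpha\leq\beta k.$$
So some $\alpha\in L(v)$ satisfies $w_\alpha-3n_\alpha\geq1-21\beta$. Write $|K_\alpha|=sk$, where $s\leq2$. For $\frac12-\beta\leq t\leq1$ we have $1/t\leq1+2(1-t)+4\beta$. Using this with $t=|L(u)|/k$, and then (b), we get
\begin{align*}
w_\alpha&\leq(1+4\beta)s+\frac2{k^2}\sum_{u\in K_\alpha}(k-|L(u)|)\\
&\leq(2+6\beta)s-\frac{2e(K_\alpha)}{k^2}\ \leq\ 2s-s^2+2n_\alpha+13\beta.
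\end{align*}
Hence $(1-s)^2+n_\alpha\leq34\beta$. In particular $|1-s|\leq\theta/5$, and at most $6n_\alpha k/\theta\leq\theta k/4$ vertices of $K_\alpha$ are non-adjacent to more than $\theta k/3$ others in $K_\alpha$. Deleting these vertices leaves a $\theta$-clique, contrary to (c).

Let $p=\beta/(20D)$. Independently, activate each vertex of $V_1$ with probability $p$ and each vertex of $V_2$ with probability $p^3$, and let each active vertex pick a uniformly random color from its list. A vertex keeps its color if no neighbor picked the same one.

Fix a vertex $v$. Put $q=p$ if $v\in V_1$ and $q=p^3$ if $v\in V_2$. Each vertex of $M(v)$ picks each color of its list with probability at least $q/k$, and no vertex picks a given color with probability more than $3p/k$. Call a color {\em useful} if at least two vertices of $M(v)$ pick it, or if it is not in $L(v)$ and some vertex of $M(v)$ picks it. A useful color is {\em spoiled} if some vertex of $M(v)$ picks it but does not keep it. Let $T$ and $T'$ count the useful and the spoiled colors. In every extension of the partial coloring, at most $|M(v)|-(T-T')$ colors of $L(v)$ occur on $M(v)$.

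For a pair as in (iii), consider the event that $u$ and $u'$ pick $\alpha$ and no other vertex of $M(v)\cup N(u)\cup N(u')$ does. It has probability at least $(q/k)^2(1-9Dp)\geq q^2/(2k^2)$, and it makes $\alpha$ useful and unspoiled. For fixed $\alpha$ these events are disjoint. So (iii) implies $\mathbb E(T-T')\geq\beta q^2k/2$. In the same way, (ii) implies $\mathbb E(T-T')\geq\beta qk/2$.

Each of $T$ and $T'$ is an integer between $0$ and $2k$ and changes by at most $2$ if the outcome at one vertex is changed. Moreover, a value of at least $j$ is certified by the outcomes at no more than $4j$ vertices. By Talagrand's inequality \cite[Chapter 7]{AS}, such a variable differs from its mean by more than $\zeta k$ with probability $e^{-\Omega(k)}$, for each fixed $\zeta>0$. Together with Chernoff's bound, this shows that both of the following hold with probability $1-e^{-\Omega(k)}$:
\begin{itemize}
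\item if $v$ has property (ii) or (iii), then $T-T'\geq\beta q^2k/4$;
\item if $v\in V_1$, then $v$ has at most $2p^3Dk=\beta q^2k/10$ active neighbors in $V_2$.
\end{itemize}
These statements depend only on the outcomes within distance two of $v$, and $\De(H)\leq Dk$. By the Lov\'asz Local Lemma there is an outcome in which they hold for all $v$.

Now color the remaining vertices greedily, first those of $V_1$ and then those of $V_2$. When $v$ is reached, at most $\beta q^2k/10$ of its neighbors outside $M(v)$ are colored. If $v$ has property (i), a color is therefore available. Otherwise, since $\ep\leq\beta q^2/10$, the number of unavailable colors of $L(v)$ is at most
$$|L(v)|+\ep k-\beta q^2k/4+\beta q^2k/10<|L(v)|.$$
So the coloring can be completed.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume that $\eta<1$. Define, in this order,
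$$\theta_0=\frac\eta5,\qquad \xi=\frac{\ep(\theta_0,2)}{20},\qquad m=\left\lceil\frac{10}{\xi^3}\right\rceil+1,\qquad \theta=\frac{\xi^3}{24m^2},\qquad\beta=\beta(\theta),$$
$$D_1=2,\qquad \ep_1=\ep(\theta,D_1),\qquad b_1=\frac{600}{\beta\ep_1^2},$$
$$D_2=b_1+1,\qquad \ep_2=\ep(\theta,D_2),\qquad b_2=\frac{600}{\beta\ep_2^2},$$
$$C=b_2+2,\qquad \nu=\frac{\ep_2}{20},\qquad \gamma=\frac{\nu^3}{100C^2}.$$
Note that $\gamma\leq\nu\leq\ep_2\leq\ep_1\leq\beta\leq\theta\leq\xi$ and $b_1\leq b_2$. We show that, for large $k$, every graph $G$ with $\ka(G)\leq k-2$ and $\om(G)\leq(1-\eta)k$ can be colored from any lists of size $\lceil(1-\gamma)k\rceil$. Applying this with $k+2$ in place of $k$ gives the theorem with $\gamma/2$ in place of $\gamma$.

Let $G$, with such lists, be a counterexample of minimum order. Then $\delta(G)\geq(1-\gamma)k$. Given a non-empty set $U\subseteq V(G)$, color $G-U$ and delete from the list of each $v\in U$ the colors of its colored neighbors. The graph $G[U]$ cannot be colored from these {\em residual lists} $L_U$, and
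\begin{equation}\label{E:res}
(1-\gamma)k-|N(v)\sm U|\leq|L_U(v)|\leq k\qquad\mbox{for all }v\in U.
\end{equation}

\begin{claim}\label{C:1}
There is no non-empty set $U$ in which every vertex has degree at most $(1+10\xi)k$ in $G$ and has at most $10\xi k$ neighbors outside $U$.
\end{claim}

\begin{proof}
Suppose that $U$ is such a set. Apply Lemma~\ref{L:color} to $G[U]$ and $L_U$, with the constants $\theta_0$ and $D=2$, and with $V_1=\ems$. By (\ref{E:res}), every $v\in U$ satisfies $d_U(v)\leq|L_U(v)|+11\xi k$ and $k-|L_U(v)|\leq11\xi k$. Also $e(K)\leq(\frac12+5\xi)k|K|$ for all $K\subseteq U$. So (a) and (b) hold, and therefore $U$ contains a $\theta_0$-clique $K$.

Each vertex of $K$ has at most $(10\xi+\theta_0)k$ neighbors outside $K$, so the lists $L_K$ have size at least $(1-2\theta_0)k$. The vertices missed by a maximal matching in the complement of $G[K]$ form a clique. Hence Theorem~\ref{T:ERT} gives
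$$\ch(G[K])\leq(|K|+\om(G))/2\leq(1-2\theta_0)k.$$
Thus $G[K]$ is $L_K$-colorable, a contradiction.
\end{proof}

Let $A$ be a $b_1$-piece as in Lemma~\ref{L:piece}, and let $S=N(A)$. Lemma~\ref{L:key} applies with the constants $b_1$, $C$ and $\nu$. In particular:
\begin{equation}\label{E:local}
\begin{array}{c}
\mbox{if $R\subseteq A$ and $|R|\leq Ck$, then at most $\nu k$ vertices}\\
\mbox{have more than $(1+\nu)k$ neighbors in $R$.}
\end{array}
\end{equation}
Call a vertex $v\in A$ {\em high} if $d_A(v)>(1+\nu)k$. Call a side of a separation {\em small} if it has fewer than $b_1k$ vertices in $A$.

\begin{claim}\label{C:2}
Every small side contains at most $\nu k$ high vertices, and $|A|\geq b_1k$.
\end{claim}

\begin{proof}
If $X$ is a small side of $(X,Z,Y)$, apply (\ref{E:local}) to $R=(X\cup Z)\cap A$. This gives the first statement. If $|A|<b_1k$, then $A=V(G)$, and (\ref{E:local}) with $R=A$ shows that there are at most $\nu k$ high vertices. The other vertices form a set that contradicts Claim~\ref{C:1}.
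\end{proof}

\begin{claim}\label{C:3}
The set $A$ contains no $\theta$-clique.
\end{claim}

\begin{proof}
Suppose that $K\subseteq A$ is a $\theta$-clique. Any two vertices of $K$ have at least $(1-3\theta)k$ common neighbors in $K$, and hence at most $3\theta k$ outside $K$. Let
$$B=\{v\notin K:d_K(v)\geq\xi k\}\qquad\mbox{and}\qquad S'=S\cup\{v:d_S(v)\geq\xi k\}.$$
By (\ref{E:count}), $|B|\leq24\theta k/\xi^2\leq\xi k$ and $|S'|\leq10k/\xi^2$.

The set $K$ contains $m$ vertices $x_1,\ldots,x_m$ of degree more than $(1+8\xi)k$, for otherwise its vertices of degree at most $(1+8\xi)k$ would contradict Claim~\ref{C:1}. For each of the $\binom m2$ pairs of these vertices, choose a separation that separates them. Its middle set $Z$ contains their common neighbors, so $|Z\sm K|\leq3\theta k$. The union $Z^*$ of all these sets $Z\sm K$ has size at most $3\theta m^2k\leq\xi k$.

Let $X_i$ be the set of vertices outside $K$ that lie in the side of $x_i$ in each of the $m-1$ separations chosen for $x_i$. The sets $X_i$ are pairwise disjoint, and
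$$N(X_i)\subseteq K\cup Z^*,\qquad N(x_i)\subseteq X_i\cup K\cup Z^*.$$
Every separation has a small side, so all but at most one of the sets $X_i$ lie in a small side. Among these we can choose one with $|X_i\cap S'|\leq|S'|/(m-1)\leq\xi k$.

Let $Q$ be the set of vertices of $X_i$ that are high or lie in $S'\cup B$. By Claim~\ref{C:2}, $|Q|\leq3\xi k$. Put $U=(X_i\cap A)\sm Q$. The vertex $x_i$ has more than $6\xi k$ neighbors in $X_i$, all of them in $A\cup S$, so $U\neq\ems$. A vertex $u\in U$ is neither high nor in $S'$, so its degree is at most $(1+2\xi)k$. Its neighbors outside $U$ lie in $K\cup Z^*\cup Q$. Since $u\notin K\cup B$, there are at most $5\xi k$ of them. This contradicts Claim~\ref{C:1}.
\end{proof}

Put $(D,\ep)=(D_1,\ep_1)$ if $|A|<b_2k$, and $(D,\ep)=(D_2,\ep_2)$ otherwise. In both cases
\begin{equation}\label{E:size}
|A|\geq\frac{600k}{\beta\ep^2},
\end{equation}
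and all but at most $\nu k$ vertices $v\in A$ satisfy $d_A(v)\leq Dk$. In the first case the latter follows from (\ref{E:local}) with $R=A$. In the second case it follows from the first two conditions in (\ref{E:key}), by Lemma~\ref{L:key} with $R=\ems$.

Next we cut away the part of $A$ that is strongly affected by $S$.

\begin{claim}\label{C:4}
There is a set $R\subseteq A$ with $|R|\leq512k/(\beta\ep^2)$ such that $d_S(v)<\ep k/4$ for all $v\in A\sm R$, and
\begin{equation}\label{E:closed}
e(K)+e(K,R)\leq(1+\beta)k|K|/2
\end{equation}
for all $K\subseteq A\sm R$ with $|K|\leq2k$.
\end{claim}

\begin{proof}
Let $R_0=\{v\in A:d_S(v)\geq\ep k/4\}$. By (\ref{E:count}), $|R_0|\leq128k/\ep^2$. Start with $R=R_0$. As long as some set $K\subseteq A\sm R$ with $|K|\leq 2k$ violates (\ref{E:closed}), add it to $R$. Throughout this process,
$$2e(R)\geq(1+\beta)k(|R|-|R_0|).$$
If $|R|\leq Ck$, then (\ref{E:local}) gives $2e(R)\leq(1+2\nu)k|R|$, and therefore
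$$|R|\leq\frac{1+\beta}{\beta-2\nu}|R_0|\leq\frac{512k}{\beta\ep^2}\leq(C-2)k.$$
Each step adds at most $2k$ vertices, so by induction this bound holds until the process stops.
\end{proof}

Apply Lemma~\ref{L:key} to this set $R$. Delete from $A\sm R$ the vertices that have no separation as in (\ref{E:key}), and those with more than $Dk$ neighbors in $A$. This removes at most $2\nu k$ vertices. By (\ref{E:size}), the remaining set $U$ is non-empty. Since $\gamma+2\nu\leq\ep/4$, inequality (\ref{E:res}) gives
\begin{equation}\label{E:lists}
k-|L_U(v)|\leq d_R(v)+\ep k/2\qquad\mbox{for all }v\in U.
\end{equation}

We check the hypotheses of Lemma~\ref{L:color} for $G[U]$ and $L_U$, with the constants $\theta$ and $D$. Let $V_1$ be the set of high vertices in $U$, and let $V_2=U\sm V_1$. Condition (c) holds by Claim~\ref{C:3}. Condition (b) follows from (\ref{E:closed}) and (\ref{E:lists}), since $\ep\leq\beta$. By (\ref{E:lists}), condition (a) will follow once we show that
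$$|M(v)|+d_R(v)\leq(1+2\nu)k\qquad\mbox{for all }v\in U.$$
If $v\in V_2$, the left side is at most $d_A(v)\leq(1+\nu)k$. If $v\in V_1$, take a separation $(X,Z,Y)$ for $v$ as in (\ref{E:key}). Every vertex of $M(v)$ lies in $Z\sm R$ or is a high vertex of the small side $X$. By Claim~\ref{C:2},
$$|M(v)|+d_R(v)\leq(|Z\sm R|+\nu k)+(|Z\cap R|+\nu k)\leq(1+2\nu)k.$$
Hence $G[U]$ is $L_U$-colorable. This contradiction proves the theorem.
\end{proof}

For graphs with $\la\leq k$, one can decide $k$-colorability in polynomial time \cite{ST}. For graphs with $\ka\leq k$, Aboulker {\em et al.} \cite{ABHMT} proved that the problem is NP-complete if $k=3$, and left the case $k\geq4$ open. A construction of the same kind works for all $k$.

\begin{proposition}\label{P:NP}
For every fixed $k\geq3$, it is NP-complete to decide whether a graph $G$ with $\ka(G)\leq k$ is $k$-colorable.
\end{proposition}

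\begin{proof}
Let $F$ be a graph without isolated vertices. Replace each vertex $v$ by a path on $d_F(v)$ vertices, each of which takes over one edge at $v$. Then replace each edge $aa'$ of these paths by a new vertex $z$ and two new cliques of order $k-1$, one joined to $a$ and $z$, the other to $z$ and $a'$. Every $k$-coloring gives $a$, $z$ and $a'$ the same color. So the resulting graph $G$ is $k$-colorable if and only if $F$ is.

The vertices of the new cliques have degree $k$. The vertex $z$ is cut off from $a$ by deleting $a'$ and one clique, and likewise from $a'$. It is cut off from all other vertices outside its two cliques by deleting $a$ and $a'$. Finally, two path vertices are joined by at most three internally disjoint paths. Hence $\ka(G)\leq k$.
\end{proof}

We do not know whether Theorem~\ref{T:main} holds with $\gamma$ linear in $\eta$. Nor do we know whether $\chi(G)=\ka(G)+1$ forces $\om(G)\geq\ka(G)$, which would be best possible in view of Haj\'os joins.

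\section{Subgraphs of small maximum degree}

For the edge connectivity we isolate a single vertex of large degree, as was done in \cite{ABHMT} for $k$-connected graphs.

\begin{lemma}\label{L:GH}
Let $G$ be a non-empty graph with $\la(G)\leq k$. Then $V(G)$ has a partition into sets $X\neq\ems$, $Z$ and $Y$ such that $|Z|\leq1$, $e(X,Y)\leq k$, and $2d_Y(x)\leq d_G(x)\leq k$ for all $x\in X$.
\end{lemma}

\begin{proof}
Call a vertex {\em big} if its degree exceeds $k$. If there is none, take $X=V(G)$. Otherwise there is a set $W$ that contains exactly one big vertex $z$ and is left by at most $k$ edges. This is clear if there is only one big vertex. If there are several, take a Gomory--Hu tree \cite{GH} of $G$. This is a tree on $V(G)$ in which deleting any edge $uv$ splits $V(G)$ into the two sides of a minimum edge cut of $G$ between $u$ and $v$. A leaf edge of the smallest subtree containing all big vertices gives the required set.

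Among all sets $W$ whose only big vertex is $z$, choose one left by as few edges as possible. Put $Z=\{z\}$, $X=W\sm Z$ and $Y=V(G)\sm W$. Since $z$ is big, $X\neq\ems$. Moving a vertex $x\in X$ to $Y$ does not decrease the cut, so $2d_Y(x)\leq d_G(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:edge}]
(a) We may assume that deleting any vertex decreases $\ch(G)$. Take $X,Z,Y$ from Lemma~\ref{L:GH}, and let $U=\{x\in X:d_Y(x)\leq\sqrt k\}$. Then $|X\sm U|<\sqrt k$. Every $x\in X$ satisfies $d_Y(x)\leq d_{X\cup Z}(x)\leq|X|$, so $U$ cannot be empty. Each vertex of $U$ has at most $2\sqrt k+1$ neighbors outside $U$. Coloring first $G-U$ and then $G[U]$ shows that
$$\ch(G)\leq\max\{\ch(G-U),\ \ch(G[U])+2\sqrt k+1\}.$$
As $\ch(G-U)<\ch(G)$, we can take $H=G[U]$.

(b) We permute colors across an edge cut, as in the argument of Gallai presented in \cite{ST}. We may assume that deleting any vertex decreases $\chi(G)$. Write $\chi(G)=p+2$, so that $k\leq2p-3$. Take $X,Z,Y$ from Lemma~\ref{L:GH}, and suppose that $\chi(G[X])\leq p-1$.

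Color $G-X$ with $p+1$ colors, and let $P$ be a set of $p$ of these colors not used on $Z$. For $I\subseteq X$, let $F(I)$ be the set of colors in $P$ used on neighbors of $I$. Partition $X$ into $p$ independent classes, at least one of them empty. The sizes of the sets $F(I)$ over the classes of any partition of $X$ sum to at most $2p-3$. So at most one class $I$ has $F(I)=P$.

If there is such a class, then some color of $P$ is seen by only one vertex $x\in I$, and we move $x$ to an empty class. Now $F(I\sm\{x\})\neq P$, and $F(\{x\})\neq P$ because $d_Y(x)\leq k/2$. At most $p-3$ edges join the other $p-2$ classes to $Y$. Thus, whether or not we moved a vertex, no class has $F(I)=P$ and some class has $F(I)=\ems$.

We cannot give the classes $I$ distinct colors from the sets $P\sm F(I)$, since $\chi(G)>p+1$. By Hall's theorem, for some $a$ there are $a$ classes whose sets $F(I)$ have $p-a+1$ colors in common. By the previous paragraph, $2\leq a\leq p-1$. Then $k\geq a(p-a+1)\geq2p-2$, a contradiction. So we can take $H=G[X]$.
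\end{proof}

For the vertex connectivity we use a weighted version of the maximum adjacency ordering of Nagamochi and Ibaraki \cite{NI}.

\begin{lemma}\label{L:MA}
If $\ka(G)\leq k$ and $B,U\subseteq V(G)$ are disjoint, then
$$\sum_{u\in U}\ \sum_{0\leq i<d_B(u)}\min\{i,k\}\leq k^2|B|.$$
\end{lemma}

\begin{proof}
For $T\subseteq B$, let $g_T(u)=\min\{d_T(u),k\}$, and give each $v\in B\sm T$ the {\em label} $\ell_T(v)=\sum_{u\in N(v)\cap U}g_T(u)$. Deleting $v$ from $B$ decreases the left side by $\ell_{B\sm\{v\}}(v)$. By induction it suffices to find a vertex $v$ for which this is at most $k^2$. We may assume that $n=|B|\geq2$.

Order $B$ as $v_1,\ldots,v_n$ so that $v_{i+1}$ has the largest label with respect to $T_i=\{v_1,\ldots,v_i\}$. Apply Menger's theorem to the bipartite graph formed by the edges between $B$ and $U$. It gives a separation $(X,Z,Y)$ of this graph with $v_{n-1}\in X$ and $v_n\in Y$. Put
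$$\Phi_i=k|Z\cap T_i|+\sum_{u\in Z\cap U}g_{T_i}(u),$$
and note that $\Phi_i\leq k^2$. Call a side {\em good at time $i$} if all its vertices $v\in B\sm T_i$ have $\ell_{T_i}(v)\leq\Phi_i$. Both sides are good at time $0$. Suppose that some side is good at time $i$.

If $v_{i+1}\in Z$, then $\Phi$ grows by at least $k$. Each label grows by at most $k$, since two vertices have at most $k$ common neighbors. So a good side stays good.

If $v_{i+1}\in X$, then $Y$ is good at time $i$, because $v_{i+1}$ has the largest label. The common neighbors in $U$ of $v_{i+1}$ and a vertex of $Y\cap B$ lie in $Z$. So no label in $Y$ grows by more than $\Phi$ does, and $Y$ is good at time $i+1$. The case $v_{i+1}\in Y$ is symmetric.

Thus some side is good at every time. Since $v_{n-1}\in X$, the side $Y$ is good at time $n-1$, and we can take $v=v_n$.
\end{proof}

\begin{lemma}\label{L:layers}
If $\ka(G)\leq k$, where $k\geq1$, then there is a function $h:V(G)\to\{0,1,2,\ldots\}$ such that, for every vertex $v$ and every integer $j\geq0$, at most $1+100k/2^j$ neighbors $u$ of $v$ satisfy $h(u)\geq h(v)+j$.
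\end{lemma}

\begin{proof}
Let $B\subseteq V(G)$ and $t=100k/2^j$. We first count the vertices with more than $1+t$ neighbors in $B$. Each such vertex outside $B$ contributes at least $t\min\{t,k\}/2\geq50k^2/4^j$ to the sum in Lemma~\ref{L:MA}, so there are at most $4^j|B|/50$ of them. By (\ref{E:chain}) we have $e(B)\leq k|B|$, so at most $2^j|B|/50$ such vertices lie in $B$. The total is at most $4^j|B|/25$.

Start with $h=0$. As long as some vertex $v$ violates the required condition, increase $h(v)$ by one. At any stage, let $B_i=\{v:h(v)\geq i\}$ and $\mu=\max_{i\geq0}8^i|B_i|$. The sets $B_i$ only grow. Hence, for $i\geq1$, each vertex of $B_i$ has more than $1+100k/2^j$ neighbors in $B_{i-1+j}$ for some $j\geq0$. It follows that
$$8^i|B_i|\leq\sum_{j\geq0}\frac{4^j}{25}\,8^{1-j}\mu=\frac{16}{25}\mu\qquad\mbox{for all }i\geq1.$$
So $\mu=|B_0|=|V(G)|$. The values of $h$ therefore stay bounded, and the process stops.
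\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:vertex}]
Take $h$ from Lemma~\ref{L:layers}. Each layer $h^{-1}(i)$ induces a graph of maximum degree at most $100k+1$. Split it into parts $P_{i,1},\ldots,P_{i,100}$ with as few edges inside the parts as possible. Then each part induces a graph of maximum degree at most $k$.

Let $m=\lceil\log_2(100k/s)\rceil$. Fix an index $a\leq100$ and a residue class modulo $m$. Color the parts $P_{i,a}$ with $i$ in this class in decreasing order of $i$, from a private set of $2s+1$ colors. When a part is reached, each of its vertices has at most $1+100k/2^m\leq s+1$ neighbors already colored from this set. At least $s$ colors remain for each vertex, so the part can be colored. Altogether we use at most $100m(2s+1)$ colors.
\end{proof}

\end{document}
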